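\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Mb}{\overline{\mathcal M}_2}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Covariants of binary sextics and powers of $\chi_5$]
{Covariants of Binary Sextics and the Optimal Power of $\chi_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

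\begin{abstract}
Cl\'ery, Faber and van der Geer obtained every vector-valued Siegel modular form of degree $2$ from a covariant of binary sextics and a power of $\chi_5$. We bound this power in terms of the degree $d$ and the order $j$ of the covariant. The bound is optimal unless $2d<j<3d$, and in that range it is within $d/114$ of the optimal one. It comes from a quadratic inequality for the order of vanishing at infinity, which we show to hold for all irreducible forms with exactly five exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Igusa \cite{Igusa} identified the scalar-valued Siegel modular forms of degree $2$ with certain invariants of binary sextics. Cl\'ery, Faber and van der Geer \cite{CFG1} carried this over to vector-valued forms. They substitute the coordinates of a form $\chi_{6,3}$ in a covariant $h$ and obtain a modular form $\gamma(h)$. Their main result says that every modular form is such a $\gamma(h)$ times a suitable power of $\chi_5$.

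This result leaves the power unspecified. One may divide $\gamma(h)$ by $\chi_5$ exactly $\nu(h)$ times, where $\nu(h)$ is its order of vanishing along the locus of products of elliptic curves. These orders are listed in \cite{CFG1} for covariants of degree at most $5$. A method for calculating $\nu(h)$ for a given $h$ was found in \cite{CFG2}, and a version for level $2$ in \cite{CG2}. These papers do not determine how large $\nu(h)$ can be for a covariant of degree $d$ and order $j$. The absence of forms of negative weight gives $\nu(h)\le (12d-j)/10$.

The aim of this paper is to find the true bound. Let $\varphi$ be the piecewise linear function on $[0,6]$ whose graph has the vertices
$$
(0,\tfrac65),\quad (2,1),\quad (3,\tfrac{13}{15}),\quad
(\tfrac{36}{11},\tfrac9{11}),\quad (4,\tfrac23),\quad (6,0).
$$
We prove in Theorem \ref{optimal} that
$$
\nu(h)\le d\,\varphi(j/d)\qquad\text{if $j\le 2d$ or $j\ge 3d$,}
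$$
and that $\varphi(j/d)$ cannot be lowered for any such ratio $j/d$. For $j\ge 3d$ we find all cases of equality. For $2d<j<3d$ the best constant lies strictly between $\varphi(j/d)$ and $\varphi(j/d)+1/114$.

Behind this lies a classification, Theorem \ref{five}. Let $F$ be a form of weight $(j,k)$, with or without character, whose first non-zero Fourier--Jacobi coefficient has index $m$. Then
$$
k(j+k)\ \ge\ 120\,m^2
$$
unless $F$ is divisible by one of five forms
$$
\chi_5,\quad \chi_{6,3},\quad \chi_{12,2},\quad \chi_{36,3},\quad \chi_{90,5}.
$$
Each of the five violates the inequality, and $120$ cannot be replaced by $121$. For covariants the inequality reads $j^2+20\,\nu(h)^2\le 24\,d^2$. The first three forms appear in \cite{CFG1} and the fourth in \cite{CG1}. The last one is a cusp form of weight $(90,5)$ whose first Fourier--Jacobi coefficient vanishes. We construct it from a covariant of degree $30$.

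We view modular forms as divisors on the projectivized Hodge bundle, as van der Geer and Kouvidakis do in \cite{GK}. The divisor of $\chi_{6,3}$ was shown to be extremal by Gheorghita \cite{Gh}. Our main tool is the isoperiodic foliation, whose leaf closures were found by Calsamiglia, Deroin and Francaviglia \cite{CDF}. Intersecting a divisor with its derivative is a device familiar from Xu's work \cite{Xu} on Nagata's conjecture. On Hilbert modular surfaces the same foliation plays a role in the study of forms of weights $(3,9)$ and $(2,14)$ by McMullen, Bainbridge and M\"oller \cite{McMullen,Ba,Mo}; these are the weights of the restrictions of $\chi_{6,3}$ and $\chi_{12,2}$. Our use of abelian surfaces containing an elliptic curve is akin to the evaluation of Jacobi forms at torsion points, as in \cite{RW}.

We do not find the exact constant for $2d<j<3d$. The natural guess is that the quadratic inequality gives it away from the exceptional forms. Proposition \ref{ellipse} shows that this guess is false.

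\section{Siegel Modular Forms}

Let $\Gamma_2=\Sp(4,\ZZ)$ and let $\epsilon$ be its character of order $2$. We write $\tau=\left(\begin{smallmatrix}\tau_1&\tau_{12}\\ \tau_{12}&\tau_2\end{smallmatrix}\right)\in\HH_2$ and $x=(x_1,x_2)^t$. A modular form of weight $(j,k)$, that is, $\Sym^j\otimes\det^k$, is a holomorphic function $F(\tau,x)$ which is a homogeneous polynomial of degree $j$ in $x$ and satisfies
\begin{equation}\label{trans}
F(g\tau,(c\tau+d)^{-t}x)=\det(c\tau+d)^kF(\tau,x)
\qquad\text{for } g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_2 .
\end{equation}
For modular forms with character one inserts the factor $\epsilon(g)$. By a \emph{form} we mean a non-zero modular form with or without character. Forms are multiplied as polynomials in $x$.

Let $\mu(F)$ be the order of $F$ in $e^{\pi i\tau_2}$. This is a non-negative integer, additive on products, and the first non-zero Fourier--Jacobi coefficient has index $m=\mu(F)/2$. The forms $\chi_5$ and $\chi_{6,3}$ have character $\epsilon$ and $\mu=1$. The divisor of $\chi_5$ consists of $\HH_1^2=\{\tau_{12}=0\}$ and its translates, with multiplicity one.

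\begin{lemma}\label{basic}
{\rm (i)} A non-constant form has $k\ge1$.

{\rm (ii)} Given $k\ge5$ and $\mu_0$, there is a form of weight $(j,k)$ with $\mu\ge\mu_0$ for every sufficiently large even $j$.
\end{lemma}

\begin{proof}
Part (i) is Freitag's vanishing theorem \cite{Fr}, applied to $F^2$. For (ii), Tsushima's formula \cite{Ts} shows that $\dim S_{j,k}(\Gamma_2)$ grows like a positive multiple of $j^3$. In a Fourier--Jacobi coefficient of index $m$, the coefficient of the first monomial $x_1^ix_2^{j-i}$ that occurs is a Jacobi form of weight $k+i$. The vanishing of this Fourier--Jacobi coefficient therefore imposes at most $\sum_{i=0}^j\dim J_{k+i,m}=O(j^2)$ conditions, see \cite{EZ}.
\end{proof}

\section{Covariants and Divisors}

Let $f=\sum a_i\binom6i x_1^{6-i}x_2^i$ be the universal binary sextic and $D$ its discriminant. Covariants are understood to be non-zero and bihomogeneous. If $h$ has degree $d$ in the $a_i$ and order $j$ in $x$, then the substitution of $\chi_{6,3}$ for $f$ gives a form $\gamma(h)$ of weight $(j,6d-j/2)$. Let $\nu=\nu(h)$ be its order along $\HH_1^2$. Then
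$$
\chi_h=\gamma(h)/\chi_5^{\nu}
\qquad\text{has weight}\qquad (j,\ 6d-j/2-5\nu).
$$
The function $\nu$ is additive on products. For $D$ we have $d=10$ and $\nu=12$, and $\chi_D$ is constant.

Let $\pi:X=\PP(\EE)\to\Mb$ be the bundle of rank one quotients of the Hodge bundle. We identify $\Mb$ with the standard toroidal compactification of $\mathcal A_2$. The part of $X$ over $\mathcal A_2$ is $\Gamma_2\backslash(\HH_2\times\PP^1)$, and we call it the interior. We work on stacks, and curves and surfaces in $X$ are closed and irreducible. The boundary divisors of $\Mb$ and their preimages in $X$ are denoted by $\Delta_0,\Delta_1$, and their classes by $\delta_0,\delta_1$. Put
$$
N=c_1(\mathcal O_X(1)),\qquad \lambda=c_1(\EE),\qquad \delta=\delta_0/2=5\lambda-\delta_1 .
$$
We abbreviate the class $jN+k\lambda-\mu\delta$ to $(j,k,\mu)$. A form $F$ of weight $(j,k)$ has a divisor in the interior, and the closure of this divisor has class $(j,k,\mu(F))$. We call it the divisor of $F$.

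The stack $\Mb-\Delta_1$ is the quotient by $\GL(2,\CC)$ of the space of sextics without a triple root, and $\chi_{6,3}/\chi_5$ is the universal sextic on it, see \cite[\S3]{CFG2} and \cite[\S3]{Larson}. The omitted sextics have codimension $2$. So the prime divisors of $X$ other than $\Delta_1$ correspond to the irreducible covariants, with $\Delta_0$ corresponding to $D$. The closure of the divisor of $h$ has class $(j,k,\mu)$ with
\begin{equation}\label{dict}
k=6d-j/2-5\nu,\qquad \mu=d-\nu .
\end{equation}
Every prime divisor other than $\Delta_0$ is thus the divisor of a form, namely $\chi_5$ or some $\chi_h$. We call these forms \emph{irreducible}. Up to a scalar, every form is a product of irreducible forms.

We multiply all intersection numbers by $2880$, so that $\lambda^3=1$ on $\Mb$, see \cite{Mu2}. Larson \cite[Theorem 1.1]{Larson} proved that the integral Chow ring of $\Mb$ is generated by $\lambda$, $\lambda_2=c_2(\EE)$ and $\delta_1$, with the relations
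$$
24\lambda^2-48\lambda_2,\quad 20\lambda\lambda_2-4\delta_1\lambda_2,\quad
\delta_1^3+\lambda\delta_1^2,\quad 2\delta_1^2+2\lambda\delta_1 .
$$
This gives $\lambda^2\delta_1=5$, $\lambda\delta_1^2=-5$ and $\delta_1^3=5$, hence
$$
\lambda^2\delta=0,\qquad \lambda\delta^2=-30,\qquad \delta^3=-330 .
$$
With rational coefficients, $\pi_*$ sends $N,N^2,N^3,N^4$ to $1,\lambda,\lambda^2/2,0$.

Define $Q(P,P')=N^2PP'$ and $Q(P)=Q(P,P)$. For $P=(j,k,\mu)$ we find
\begin{equation}\label{Q}
Q(P)=k(j+k)-30\mu^2=6d^2-\tfrac14j^2-5\nu^2,\qquad Q(P,2N)=k,
\end{equation}
where $d$ and $\nu$ are defined by \eqref{dict}. For $k>0$ we put $s=\mu/k$. Direct calculation gives
\begin{align}
Q(P,P')&=15kk'(s-s')^2+\frac{k'}{2k}Q(P)+\frac{k}{2k'}Q(P'),\label{bil}\\
NP^3&=\frac{3\,Q(P)^2}{2k}+k^3\left(-\tfrac12+330s^3-1350s^4\right).\label{cube}
\end{align}

\begin{lemma}\label{half}
For every surface $Z\subset X$ we have $N^2Z\in\frac12\ZZ_{\ge0}$. In particular, $Q(P,P')\ge0$ for the classes of two different prime divisors.
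\end{lemma}

\begin{proof}
The Hodge bundle is nef \cite{Fu,Ko}, so $N$ and $\lambda$ are nef. By Larson's theorem the class of $Z$ is an integral combination of $N\lambda$, $N\delta_1$, $\lambda^2$, $\lambda_2$, $\lambda\delta_1$, $\delta_1^2$. Their products with $N^2$ are $\frac12,\frac52,1,\frac12,5,-5$.
\end{proof}

\section{The Forms $\chi_{36,3}$ and $\chi_{90,5}$}\label{construction}

We use Hermite's associated forms. Put $x'=\frac16(-f_{x_2},f_{x_1})^t$ and
$$
g(z)=f(zx+x')/f(x).
$$
For $x=(1,0)^t$ this is $f(z-a_1,a_0)/a_0$. Hence $g$ is monic, has no term $z^5$, and its coefficient of $z^{6-i}$ is a covariant of degree $i$ and order $4i$ for $2\le i\le 6$. We define covariants $u_2,\dots,u_6$ of the same degrees and orders by
$$
g=y^3+40(u_3z-3u_4)\,y+224\,u_5z-480\,u_6,\qquad y=z^2-5u_2 .
$$
They are algebraically independent. If $f=l_1\cdots l_6$ with linear forms $l_i$, then the roots $z_i$ of $g$ have sum zero and satisfy
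\begin{equation}\label{roots}
z_i-z_{i'}=\pm\frac{f(x)\det(l_i,l_{i'})}{l_i(x)\,l_{i'}(x)} .
\end{equation}

\begin{lemma}\label{orders}
We have $\nu(u_3)=2$, $\nu(u_4)\ge2$, $\nu(u_5)\ge3$ and $\nu(u_6)\ge3$.
\end{lemma}

\begin{proof}
The form $\chi_{6,3}$ is a product of six linear forms with holomorphic coefficients, and on $\HH_1^2$ it is a non-zero multiple of $x_1^3x_2^3$, see \cite[\S5]{CFG1}. Take $x_1x_2\ne0$. By \eqref{roots}, modulo $\tau_{12}$ three roots of $g$ equal $\zeta$ and three equal $-\zeta$, where $\zeta=\sqrt{5u_2}$ is a unit. So
\begin{align*}
g(\pm\zeta)&=\pm224\,u_5\zeta-480\,u_6=O(\tau_{12}^3),\\
g'(\pm\zeta)&=80\,u_3\zeta^2\mp240\,u_4\zeta+224\,u_5=O(\tau_{12}^2).
\end{align*}
This gives the lower bounds. Lemma \ref{basic}(i) excludes $\nu(u_3)>2$.
\end{proof}

The covariant $C_{3,12}=u_3$ yields the form $\chi_{12,2}$ of \cite{CFG1}. We introduce five monomials, indexed by the power of $u_3$ that they contain:
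$$
v_0=u_5,\quad v_2=u_3^2u_4,\quad v_3=u_3^3u_6,\quad v_5=u_3^5,\quad v_6=u_3^6u_2 .
$$
With these we form
\begin{align*}
w_2&=v_0^2-v_2,\\
w_3&=4v_0^3-5v_0v_2+v_5,\\
w_4&=22v_0^3-45v_0v_2+15v_3+8v_5,\\
w_5&=26v_0^4-65v_0^2v_2+25v_2^2+15v_0v_3+4v_0v_5-5v_6,\\
\Omega&=715^2\,w_2w_4^2w_5-17\cdot11^4\,w_5^3-13^3\,(11w_3+2w_4)\,w_4^3 .
\end{align*}
These covariants have degrees $10,15,15,20,60$. By Lemma \ref{orders} their values of $\nu$ are at least $6,9,9,12,36$. Note that $\Omega\ne0$, since it has degree $3$ in $u_2$.

\begin{lemma}
The covariant $w_i$ is divisible by $f^i$, and $\Omega$ is divisible by $f^{15}u_3^5$.
\end{lemma}

\begin{proof}
Near a general point of the irreducible hypersurface $f=0$, formula \eqref{roots} shows that five roots of $g$ agree modulo $f$ and differ from the sixth. After rescaling $z$ by a unit we can write, with $w=z-1$,
$$
g=(z+5)(w^5+60t_2w^3+40t_3w^2+120t_4w+t_5),\qquad t_i=O(f^i).
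$$
Modulo $f^5$ we then have
\begin{gather*}
u_2=1-4t_2,\qquad u_3=1+3t_2+t_3,\qquad u_4=1+t_2-t_3-t_4+10t_2^2,\\
u_5=1+\tfrac17(20t_2-5t_3+15t_4-75t_2^2),\qquad u_6=1-\tfrac53t_3-5t_2^2,
\end{gather*}
and therefore
\begin{align*}
v_2&=1+7t_2+t_3-t_4+25t_2^2, & v_3&=1+9t_2+\tfrac43t_3+22t_2^2,\\
v_5&=1+15t_2+5t_3+90t_2^2, & v_6&=1+14t_2+6t_3+63t_2^2 .
\end{align*}
On substituting, the constant term cancels in every $w_i$. The term $t_2$ cancels in $w_3,w_4,w_5$, the term $t_3$ in $w_4,w_5$, and the terms $t_4$ and $t_2^2$ in $w_5$. So $f^i$ divides $w_i$, and $f^{15}$ divides $\Omega$. We also see that $u_3$ is prime to $f$.

To calculate $\Omega$ modulo $u_3^5$ we may put $v_0=1$ by homogeneity. Only the coefficients of $1,v_2,v_3,v_2^2$ matter, and they are as follows.
$$
\begin{array}{c|rrrr}
&1&v_2&v_3&v_2^2\\ \hline
w_2w_4^2w_5&12584&-95524&24420&276390\\
w_5^3&17576&-131820&30420&380250\\
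(11w_3+2w_4)w_4^3&937024&-7293880&2236080&21235500
\end{array}
$$
The combination defining $\Omega$ vanishes in each column.
\end{proof}

We thus get covariants
$$
C_{11,36}=w_4/f^4,\qquad C_{30,90}=\Omega/(f^{15}u_3^5),
$$
indexed by degree and order, with $\nu\ge9$ and $\nu\ge26$. Both are equalities by Lemma \ref{basic}(i). The corresponding forms $\chi_h$ are denoted by $\chi_{36,3}$ and $\chi_{90,5}$. The next table defines five classes $P_i=(j_i,k_i,\mu_i)$. In its first row, $d$ and $\nu$ are defined formally by \eqref{dict}.
$$
\begin{array}{c|c|c|rrr|rr|r}
i&\text{form}&\text{covariant}&d&j&\nu&k&\mu&Q\\ \hline
1&\chi_5&&0&0&-1&5&1&-5\\
2&\chi_{6,3}&f&1&6&0&3&1&-3\\
3&\chi_{12,2}&C_{3,12}&3&12&2&2&1&-2\\
4&\chi_{36,3}&C_{11,36}&11&36&9&3&2&-3\\
5&\chi_{90,5}&C_{30,90}&30&90&26&5&4&-5
\end{array}
$$
By \eqref{dict} the $i$th form vanishes at infinity to order at least $\mu_i$. From \eqref{Q} we get
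\begin{equation}\label{chain}
Q(P_i)=-k_i,\qquad Q(P_i,P_{i+1})=0 .
\end{equation}

\section{The Isoperiodic Foliation}

Consider the derivation
$$
\partial=x_1^2\frac{\partial}{\partial\tau_1}+x_1x_2\frac{\partial}{\partial\tau_{12}}+x_2^2\frac{\partial}{\partial\tau_2},
$$
whose flow is $(\tau,x)\mapsto(\tau+z\,xx^t,x)$. If $g\in\Sp(4,\RR)$ sends $(\tau,x)$ to $(\tau',x')$, then
\begin{equation}\label{flow}
g(\tau+z\,xx^t,\,x)=\Big(\tau'+\frac{z}{1+\kappa z}\,x'x'^t,\ \frac{x'}{1+\kappa z}\Big),
\qquad \kappa=x^t(c\tau+d)^{-1}c\,x .
\end{equation}
So $\partial$ defines a vector field with values in $\mathcal O_X(2)$ on the interior. It extends to $X$, because the three partial derivatives are holomorphic in the toroidal charts. We call a subvariety \emph{invariant} if $\partial$ preserves its ideal.

\begin{lemma}\label{noninv}
The divisor of an irreducible form $F$ is not invariant.
\end{lemma}

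\begin{proof}
Otherwise $\partial F=AF$, with $A(\tau,x)$ holomorphic and quadratic in $x$. The function $A$ is periodic in $\tau$ and invariant under $(\tau,x)\mapsto(u\tau u^t,ux)$ for $u\in\GL(2,\ZZ)$. By Koecher's argument its Fourier series involves only semi-positive matrices. Its constant term is a $\GL(2,\ZZ)$-invariant quadratic form, hence zero.

Among the matrices $T$ for which the Fourier coefficient $F_T(x)$ is non-zero, take one of minimal trace. The coefficient of $T$ in $\partial F=AF$ gives $(x^tTx)F_T(x)=0$, so $T=0$. As $F_0$ is invariant under $\GL(2,\ZZ)$ up to sign, we get $j=0$. But then $\partial F=AF$ says that all partial derivatives of $F$ vanish on its divisor. This is impossible, since that divisor is reduced.
\end{proof}

Let $F$ be irreducible of class $P=(j,k,\mu)$, and let $\phi$ be a local equation of its divisor. By the lemma, the equations $\phi=\partial\phi=0$ define an effective cycle of class $P(P+2N)$, the \emph{tangency cycle}. Hence
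\begin{equation}\label{sigma}
\sigma(F):=N^2P(P+2N)=Q(P)+k=k(j+k+1)-30\mu^2\ \ge\ 0 .
\end{equation}

\begin{corollary}\label{irred}
The five forms of Section \ref{construction} are irreducible, of classes $P_1,\dots,P_5$.
\end{corollary}

\begin{proof}
Let $(j,k,\mu)$ be one of the $P_i$. Then $j+k+1=30\mu^2/k$, $k\le5$ and $\mu\equiv\pm1\pmod k$. Write the form as a product of $r$ irreducible forms, of classes $(j'_a,k'_a,\mu'_a)$. Lower the $\mu'_a$, if necessary, to non-negative integers with sum $\mu$. By \eqref{sigma} we have $j'_a+k'_a+1\ge30\mu_a'^2/k'_a$. Adding these inequalities gives
$$
r-1\ \ge\ \frac{30}{k^2}\sum_a\frac{(k\mu'_a-\mu k'_a)^2}{k'_a}.
$$
At least $r-1$ of the $k'_a$ are at most $k/2$, and for these $|k\mu'_a-\mu k'_a|\ge k'_a\ge1$. So $r-1\ge\frac65(r-1)$, that is, $r=1$. Now \eqref{sigma} shows that the order at infinity is exactly $\mu$.
\end{proof}

Let $F$ be any form, with local equation $\phi$, and let $Z\subset X$ be a surface that is not invariant. We trivialize $\mathcal O_X(2)$ locally and define the \emph{contact order} of $F$ along $Z$ as the least $i\ge0$ with $\partial^i\phi|_Z\ne0$. It is finite, for otherwise the divisor of $F$ would contain the three-dimensional germ swept out by $Z$ under the flow, against Lemma \ref{noninv}. It is independent of the choices and additive in $F$. The functions $\partial^i\phi|_Z$ glue to a section of a line bundle of class $P+2iN$ on $Z$.

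\begin{lemma}\label{contact}
If $F$ is irreducible and $N^2Z>0$, then the contact order of $F$ along $Z$ is at most $2\sigma(F)+1$.
\end{lemma}

\begin{proof}
Let the contact order be $i\ge2$. At a general point of $Z$ take a transversal slice with coordinates $z,w$ such that $\partial=\partial/\partial z$. The multiplicity of $Z$ in the tangency cycle is $\dim\CC\{z,w\}/(\phi,\partial\phi)$. Putting $w=0$ shows that this is at least $i-1$. Lemma \ref{half} now gives $\sigma(F)\ge(i-1)/2$.
\end{proof}

\section{Invariant Surfaces}

A point $(\tau,[x])$ corresponds to an abelian surface with a holomorphic $1$-form, up to a scalar. The period vector of this $1$-form is $(\tau y,y)\in\CC^4$, where $y=(-x_2,x_1)^t$. It is constant along the flow, so $\partial$ defines the isoperiodic foliation. Its real and imaginary parts span a symplectic plane $\Pi\subset\RR^4$.

The points with a given $\Pi$ form an invariant submanifold $S_\Pi\cong\HH_1^2$, a translate of $\{\tau_{12}=x_2=0\}$. We use coordinates $z_1,z_2$ on it, belonging to $\Pi^\perp$ and $\Pi$ respectively. On $S_\Pi$ we have $\EE=\omega_1\oplus\omega_2$ and $N=c_1(\omega_1)$.

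The image of $S_\Pi$ in $X$ is algebraic in two cases that concern us. If $\Pi$ is defined over a real quadratic field and has conjugate $\Pi^\perp$, we get a Hilbert modular surface. If $\Pi$ is rational, we get the moduli space of principally polarized abelian surfaces with an elliptic subgroup of some degree $n\ge1$. We denote its closure by $S_n$. In both cases the map to $X$ extends to a toroidal compactification $\hat S$ of a finite cover. The canonical extension of $\EE$ still splits there, and $N=c_1(\omega_1)$, see \cite{Mu1}.

Let $\Delta_{00}\subset\Mb$ be the irreducible curve where the torus rank is $2$. Along $\Delta_0-\Delta_{00}$ we use the chart $(\tau_1,\tau_{12},q,[x])$ with $q=e^{2\pi i\tau_2}$. Let $S_\infty$ be the closure of the surface $q=x_1=0$. Its quotient of $\EE$ is given by the residue at a node, so $N$ is numerically trivial on $S_\infty$. Put
$$
X^0=X-S_\infty-\pi^{-1}(\Delta_{00}),\qquad \rho(n)=\prod_{p\mid n}(1-p^{-2}).
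$$
For $S_n$ we choose $\hat S$ with a map to a complete modular curve given by $z_1$. The class $N$ is the pullback of an ample class under this map. Let $B$ be a general fibre.

\begin{lemma}\label{Sn}
{\rm (i)} The surfaces $S_n\cap X^0$ are smooth and pairwise disjoint. Every curve in $S_n-X^0$ has $N$-degree zero, and $B$ maps into $X^0$.

{\rm (ii)} We have $NB=0$ and $\delta B=(6/n)\,\lambda B$. On $B$ the conormal bundle of $S_n$ is an extension of two line bundles of degree $\lambda B$.

{\rm (iii)} We have $\lambda NS_n=5n^3\rho(n)$.
\end{lemma}

\begin{proof}
In the interior the $S_\Pi$ are smooth and disjoint. The points of $\hat S$ where both $z_1$ and $z_2$ are cusps lie over $\Delta_{00}$. At the other boundary points we use the chart above, which belongs to the isotropic vector $e=(0,1,0,0)$.

If $z_1$ is a cusp, then $e\in\Pi^\perp$, which means that $x_1=0$. If $z_2$ is a cusp, then $\Pi$ is spanned by $e$ and $(b,0,-a,1)$, where $a,b\in\QQ$ have least common denominator $n$. The closure of $S_\Pi$ is then given by
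$$
\tau_{12}=a\tau_1+b,\qquad x_2=ax_1,
$$
and $z_2=n(\tau_2-a\tau_{12})$. These loci are smooth, pairwise disjoint, transversal to $q=0$ and contained in $X^0$. So $S_n-X^0$ is the image of the fibres where $z_1$ is a cusp. This proves (i).

Since $e^{2\pi iz_2}$ is $q^n$ times a unit, the elliptic discriminant $\Delta(z_2)$ gives $12\,\lambda B=n\,\delta_0B$. The conormal bundle of $S_n$ is an extension of $\Omega^1_\pi$ by the conormal bundle of the immersion $\pi|S_n$. The first has class $\lambda-2N$. The second is $\omega_1\otimes\omega_2$, by the isomorphism $\Omega^1(\log\Delta_0)\cong\Sym^2\EE$ and the transversality. This proves (ii).

The interior of $S_n$ is the stack of pairs of elliptic curves with an anti-symplectic isomorphism of their $n$-torsion \cite{FK}. It has degree $\#\SL(2,\ZZ/n\ZZ)=n^3\rho(n)$ over $\mathcal A_1\times\mathcal A_1$. The Hodge bundle has degree $1/24$ on each factor, and $2880/24^2=5$.
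\end{proof}

\begin{lemma}\label{invsurf}
Let $Z\subset X$ be an invariant surface, different from all $S_n$ with $1\le n<\infty$. Then $Z$ meets no $S_n\cap X^0$, and $N\delta Z\le0$.
\end{lemma}

\begin{proof}
Suppose first that $Z$ meets the interior. We use \cite[Theorem 1.5]{CDF}. Take an abelian differential of genus $2$ whose periods are not discrete and which is not an eigenform for real multiplication. The theorem says that, up to $\GL(2,\RR)$, the closure of its isoperiodic leaf consists either of all differentials of the same volume, or of those among them that have periods in $\RR+i\ZZ$ and primitive imaginary part. The image of such a set in $X$ has real dimension at least $5$, so it does not lie in $Z$. Leaves contained in $\Delta_1$ lie in $S_1$.

Hence the interior of $Z$ is covered by the countably many $S_n$ and Hilbert modular surfaces, and so $Z$ is a Hilbert modular surface. It misses the $S_n$ in the interior, and its boundary lies over $\Delta_{00}$. The bundle $\omega_1$ has degree zero on the curves resolving the cusps \cite[Ch.~IV]{vdG}, so $N\delta Z=0$.

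Next suppose that $Z$ misses $X^0$. For $Z=S_\infty$ we have $N\delta Z=0$. For $Z=\pi^{-1}(\Delta_{00})$ we have $N\delta Z=(5\lambda-\delta_1)\Delta_{00}\le0$, because $\lambda\Delta_{00}=0$ and $\Delta_{00}\not\subset\Delta_1$.

It remains to exclude that $Z\subset\Delta_0$ meets $X^0$. On $q=0$ we use the coordinates $\tau_1$, $a=x_2/x_1$ and $b=\tau_{12}-a\tau_1$. In these coordinates $\partial=\partial/\partial\tau_1$, and the Jacobi group acts on $(a,b)$ through the standard action of $\SL(2,\ZZ)\ltimes\ZZ^2$. So $Z$ gives a closed analytic curve $\Sigma\subset\CC^2$, possibly reducible, that is stable under this group.

The curve $\Sigma$ has a real point. Indeed, suppose that the imaginary part of some point is not a multiple of a rational vector. The Euclidean algorithm makes it arbitrarily small, translations keep the real part bounded, and we pass to a limit. If there is no such point, then by Baire's theorem some non-zero rational linear form is real, hence constant, on a branch of $\Sigma$. In that case $\Sigma$ contains a line defined over $\RR$.

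A point of $\RR^2-\QQ^2$ has a dense orbit in $\RR^2$, and $\Sigma$ cannot contain $\RR^2$. So $\Sigma$ has a rational point. Its stabilizer acts on the tangent plane through a subgroup of finite index of $\SL(2,\ZZ)$. Such a group cannot permute the finitely many tangent lines of $\Sigma$, a contradiction.
\end{proof}

\section{A Cubic Inequality}

Fix an integer $n_0$. Let $\beta:\tilde X\to X$ be the blow-up of the product of the ideals of $S_1,\dots,S_{n_0}$, and let $Y_n$ be the Cartier divisor $\beta^{-1}(S_n)$. Over $X^0$ we blow up disjoint smooth surfaces. We call a cycle on $\tilde X$ \emph{negligible} if it lies over $\bigcup_{n\le n_0}(S_n-X^0)$. By Lemma \ref{Sn}(i), its product with $N$ is numerically trivial.

In this section we consider real classes $P=(j,k,\mu)$ with $k>0$ and $0\le6\mu/k\le n_0$. Writing $a_+=\max(a,0)$, we put
$$
\alpha_n=(6\mu/n-k)_+,\qquad \tilde P=\beta^*P-\sum_{n\le n_0}\alpha_nY_n .
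$$
We also define, for $\xi\ge 0$,
$$
\Theta(\xi)=-\frac12+\frac{55}{36}\xi^3-\frac{25}{24}\xi^4+5\sum_{n\ge1}\rho(n)(\xi-n)_+^3 .
$$

\begin{lemma}\label{blowup}
{\rm (i)} A form of class $P$ has multiplicity at least $\alpha_n$ along $S_n$.

{\rm (ii)} We have $N\tilde PZ\ge0$ for every surface $Z\subset Y_n$. Moreover $N\tilde P\tilde P'Y_n\ge0$ and $N^2\tilde P\tilde P'=Q(P,P')$.

{\rm (iii)} We have $N\tilde P^3=3\,Q(P)^2/(2k)+k^3\,\Theta(6\mu/k)$.
\end{lemma}

\begin{proof}
Let $r$ be the multiplicity and $\mathcal C$ the conormal bundle. On $B$ the leading term of the form is a non-zero section of $\mathcal O(P)\otimes\Sym^r\mathcal C$. By Lemma \ref{Sn}(ii) this bundle is filtered by line bundles of degree $(k-6\mu/n+r)\lambda B$. This proves (i).

Let $Z$ be any subvariety of $Y_n$. A generically finite cover of $Z$ maps to $\hat S$, where $N$ is numerically a positive multiple of $B$. So $NZ$ is numerically equivalent to the image of an effective rational cycle on the ruled surface $\PP(\mathcal C|_B)$. On this surface $N$ and the $Y_{n'}$ with $n'\ne n$ are numerically trivial. The class $\theta=-Y_n-\lambda$ is nef there and $\theta^2=0$, since $\mathcal C\otimes\det\EE^{-1}$ is an extension of line bundles of degree zero on $B$. The restriction of $\tilde P$ is $\alpha_n\theta$ if $\alpha_n>0$, and $(k-6\mu/n)\lambda$ otherwise. It is nef in both cases, and (ii) follows.

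Finally,
$$
N\tilde P^3=NP^3-\sum_n\alpha_n\,NY_n\,(P^2+P\tilde P+\tilde P^2).
$$
If $\alpha_n>0$, then on the ruled surface $P^2=\tilde P^2=0$ and $P\tilde P=-\alpha_n^2\lambda\theta$. So $S_n$ contributes $\alpha_n^3\,\lambda NS_n=5\rho(n)(6\mu-nk)^3$. Together with \eqref{cube} this gives (iii).
\end{proof}

We call $P$ \emph{good} if $N\tilde PZ\ge0$ for every surface $Z\subset\tilde X$.

\begin{lemma}\label{good}
If $F$ is a form of class $P$, then $P+2rN$ is good for large $r$. If $F$ is irreducible, one can take $r=2\sigma(F)+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{contact}, such an $r$ bounds the contact order of $F$ along all non-invariant surfaces on which $N^2$ is positive. Surfaces in $Y_n$ are covered by Lemma \ref{blowup}(ii). Any other surface $Z$ is the strict transform of a surface $Z_0\ne S_1,\dots,S_{n_0}$.

Suppose that $Z_0$ is invariant. By Lemmas \ref{Sn} and \ref{invsurf} the cycles $Y_nZ$ are negligible, so $N\tilde PZ=NPZ_0$. If $Z_0=S_n$ with $n>n_0$, this equals $(k-6\mu/n)\lambda NS_n\ge0$. Otherwise it is non-negative because $N$ and $\lambda$ are nef and $N\delta Z_0\le0$.

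Suppose that $Z_0$ is not invariant, and let $i$ be the contact order. On $X^0$ a local equation $\phi$ lies in the $\lceil\alpha_n\rceil$th power of the ideal of $S_n$. So does $\partial^i\phi$, because $S_n$ is invariant. The divisor of $\partial^i\phi$ on $Z$ therefore shows that $(\tilde P+2iN)Z$ is the sum of an effective cycle and a negligible one. Hence $N(\tilde P+2iN)Z\ge0$. As $i\le r$ or $N^2Z=0$, we may replace $i$ by $r$.
\end{proof}

\begin{lemma}\label{triple}
If $P$ is the class of an irreducible form and $P'$ is good, then
$$
N\tilde P(\tilde P+2N)\tilde P'\ge0 .
$$
\end{lemma}

\begin{proof}
Let $G$ be the strict transform of the divisor of the form. By Lemma \ref{blowup}(i), the class $\tilde P$ is the sum of $G$, of non-negative multiples of the $Y_n$, and of a negligible cycle. The $Y_n$ contribute non-negatively by Lemma \ref{blowup}(ii). The section $\partial\phi$ is non-zero on $G$ by Lemma \ref{noninv}. As in the preceding proof, it shows that $(\tilde P+2N)G$ is the sum of an effective cycle and a negligible one. Now use that $P'$ is good.
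\end{proof}

Taking $P'=P+2(2\sigma+1)N$ and expanding by Lemma \ref{blowup}, we obtain the inequality that we need.

\begin{corollary}\label{cubic}
For an irreducible form of class $P=(j,k,\mu)$, with $Q=Q(P)$ and $\sigma=Q+k$, we have
$$
k^3\,\Theta(6\mu/k)+\frac{3Q^2}{2k}+2Q+2\sigma(2\sigma+1)\ \ge\ 0 .
$$
\end{corollary}

\section{The Exceptional Forms}

We have to show that $\Theta(\xi)$ is negative for large $\xi$. The mean value of $\rho$ is $1/\zeta(3)$, so this rests on the narrow inequality $\zeta(3)>6/5$.

\begin{lemma}\label{Theta}
We have $\Theta(\xi)<-0.22$ for $\xi\ge5.289$, $\Theta(\xi)<-1/4$ for $\xi\ge16/3$, and $\Theta(\xi)\le-1/2$ for $\xi\ge6$.
\end{lemma}

\begin{proof}
Put $b(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part. For $y\ge0$ we have
\begin{equation}\label{sums}
\sum_{n\ge1}(y-n)_+=\frac{y^2-y+b(y)}2,\qquad
\sum_{n\ge1}(y-n)_+^3=\frac{(y^2-y)^2-b(y)^2}4 .
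\end{equation}
We compare $\rho$ with $\rho^*(n)=\sum_{l\mid n}c_l$, where $(c_1,c_2,c_3,c_6)=(1,-\frac14,-\frac19,-\frac1{36})$ and the other $c_l$ are zero. Define $\Theta^*$ like $\Theta$, with $\rho^*$ in place of $\rho$. Since $\sum c_l/l=\frac56$, $\sum c_l=\frac{11}{18}$ and $\sum lc_l=0$, formula \eqref{sums} gives
$$
\Theta^*(\xi)=-\tfrac12+\tfrac54\left(-b(\xi)^2+2b(\xi/2)^2+3b(\xi/3)^2+6b(\xi/6)^2\right).
$$
The right hand side is even, has period $6$, and is at most $23/64$.

The difference $\rho(n)-\rho^*(n)$ is zero for $n\le4$. It equals $-\frac1{25},\frac1{18},-\frac1{49}$ for $n=5,6,7$, and it is non-positive for $8\le n\le11$. For $|y|\le1$ we thus have
$$
\Theta(6+y)=-\tfrac12+\tfrac{55}{36}|y|^3-\tfrac{25}{24}y^4-\tfrac15(1+y)^3+\tfrac5{18}y_+^3 .
$$
This is decreasing on $[-1,0]$, with $\Theta(5.289)=-0.2219\ldots$ and $\Theta(16/3)=-0.2604\ldots$. On $[0,1]$ it is at most $-1/2$, because
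$\frac{65}{36}y^3-\frac{25}{24}y^4\le\frac45y^2\le\frac15(1+y)^3$.

For $\xi\ge7$ we use the function
$$
G(\xi)=\tfrac1{30}(\Theta-\Theta^*)''(\xi)=\sum_n(\rho(n)-\rho^*(n))(\xi-n)_+ .
$$
The values just listed show that $G\le0$ on $[0,12]$. For larger $\xi$ we replace $\rho(n)$ by its upper bound $\prod_{p\mid n,\,p\le11}(1-p^{-2})$, and write the difference of this bound and $\rho^*(n)$ as $\sum_{l\mid n}c'_l$. Then
\begin{gather*}
\sum c'_l/l=\prod_{p\le11}(1-p^{-3})-\tfrac56<-0.0005,\\
\sum c'_l=\prod_{p\le11}(1-p^{-2})-\tfrac{11}{18}>0.01,\qquad
\sum_{c'_l>0}lc'_l=\tfrac{23}{30}.
\end{gather*}
By \eqref{sums} we get $2G(\xi)\le-0.0005\,\xi^2-0.01\,\xi+\frac{23}{120}<0$ for $\xi\ge12$. So $\Theta-\Theta^*$ is concave. It vanishes on $[0,5]$, hence is non-increasing, and its value at $7$ is $-119/90$. For $\xi\ge7$ we conclude that $\Theta(\xi)\le\frac{23}{64}-\frac{119}{90}<-\frac12$.
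\end{proof}

\begin{theorem}\label{five}
Up to scalars, the irreducible forms with $k(j+k)<30\mu^2$ are exactly
$$
\chi_5,\quad\chi_{6,3},\quad\chi_{12,2},\quad\chi_{36,3},\quad\chi_{90,5}.
$$
Every form divisible by none of these satisfies $k(j+k)\ge30\mu^2=120\,m^2$. Every covariant $h$ of degree $d$ and order $j$ that is divisible by none of $D$, $f$, $C_{3,12}$, $C_{11,36}$, $C_{30,90}$ satisfies
$$
j^2+20\,\nu(h)^2\le24\,d^2 .
$$
\end{theorem}

\begin{proof}
The five forms are irreducible and have $Q<0$ by Corollary \ref{irred}. Suppose that there is another irreducible form, of class $P=(j,k,\mu)$, with $Q=Q(P)<0$. Put $s=\mu/k$. Since $j\ge0$, we have $s>1/\sqrt{30}$. Lemma \ref{half} gives $Q(P,P_i)\ge0$, so \eqref{bil} and \eqref{chain} yield
$$
|s-\mu_i/k_i|>1/\sqrt{30k_i}\qquad(i=1,\dots,5).
$$
The excluded intervals have centres $\frac15,\frac13,\frac12,\frac23,\frac45$. Consecutive ones overlap, and the first contains $1/\sqrt{30}$. Hence
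\begin{equation}\label{sstar}
s>s_*:=\tfrac45+\tfrac1{\sqrt{150}}=0.8816\ldots
\end{equation}

By \eqref{sigma} we have $-k\le Q<0$. So $\sigma=Q+k$ is the least non-negative residue of $-30\mu^2$ modulo $k$, and $3Q^2/(2k)+2Q<0$. Corollary \ref{cubic} gives
\begin{equation}\label{final}
-k^3\,\Theta(6s)<2\sigma(2\sigma+1)\le2(k-1)(2k-1).
\end{equation}

If $s\ge1$, the left hand side is at least $k^3/2$, which forces $k\le6$. Then $\sigma=0$, or $k=4$ and $\sigma=2$. Both contradict the first inequality of \eqref{final}.

If $s<1$, the left hand side exceeds $0.22\,k^3$, which forces $k\le16$. By \eqref{sstar} we have $0<k-\mu<k/8$, so $\mu=k-1$ and $9\le k\le16$. Now $6s\ge16/3$, and the left hand side exceeds $k^3/4$. For $k=9,\dots,16$ the residue $\sigma$ is $6,0,3,6,9,12,0,2$, so that $2\sigma(2\sigma+1)$ is
$$
156,\quad0,\quad42,\quad156,\quad342,\quad600,\quad0,\quad20 .
$$
Each of these numbers is smaller than the corresponding $k^3/4$, a contradiction.

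For the last two statements, write the divisor as a sum of prime divisors. Each of them has $Q\ge0$, and the cross terms are non-negative by Lemma \ref{half}. Now apply \eqref{Q}.
\end{proof}

\section{The Optimal Power of $\chi_5$}

For rational $t\in[0,6]$ let $\bar\nu(t)$ be the supremum of $\nu(h)/d$ over the covariants $h$ of degree $d>0$ and order $td$. By taking products one sees that $\bar\nu$ is concave, so it extends continuously to the real interval $(0,6)$. The function $\varphi$ of the introduction is
$$
\varphi(t)=\min\left(\frac{12-t}{10},\ \frac{19-2t}{15},\ \frac{63-8t}{45},\ \frac{36-5t}{24},\ \frac{6-t}3\right).
$$

\begin{theorem}\label{optimal}
{\rm (i)} We have $\bar\nu=\varphi$ on $[0,2]\cup[3,6]$. A covariant with $j\ge3d$ satisfies $\nu(h)=d\,\varphi(j/d)$ if and only if it is, up to a scalar, a monomial in two neighbouring members of the list
$$
f,\quad C_{3,12},\quad C_{11,36},\quad C_{30,90}.
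$$

{\rm (ii)} On $(2,3)$ we have $\varphi<\bar\nu<\varphi+1/114$.
\end{theorem}

\begin{proof}
Put $R_i=P_i+P_{i+1}+2N$ for $i=2,3,4$. By \eqref{Q} and \eqref{chain}, the class $R_i$ is orthogonal to $P_i$ and $P_{i+1}$. For the class $P$ of any other irreducible form, Lemma \ref{half} gives $Q(R_i,P)\ge Q(2N,P)=k>0$. Also $Q(R_i,\delta)=30(\mu_i+\mu_{i+1})>0$. Hence $Q(R_i,\cdot)$ is non-negative on effective divisors, and it vanishes only on combinations of the two prime divisors defining $R_i$.

In the coordinates $(d,j,\nu)$ the three classes $R_i$ are $(5,20,3)$, $(15,50,12)$ and $(42,128,36)$. So every covariant satisfies
$$
3\nu\le6d-j,\qquad 24\nu\le36d-5j,\qquad 45\nu\le63d-8j,
$$
with equality exactly for the stated monomials. These monomials realize all rational $t\in[3,6]$, which proves (i) on that interval.

The inequality $k\ge0$ gives $\bar\nu(t)\le(12-t)/10$, with equality at $t=0$ because of $D$. The forms of Lemma \ref{basic}(ii) can be taken without character. They then equal $\gamma(h)/\chi_5^d$ with $d=k+j/2$, so that $\nu(h)\ge d$. Letting $j\to\infty$ we get $\bar\nu(2)\ge1$. Concavity gives (i) on $[0,2]$.

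By Lemma \ref{basic}(ii) there is a form with $\mu/k>4/5$, hence an irreducible one $\chi_h$. For it $15\nu+2j-19d=5\mu-4k>0$, so $\bar\nu(j/d)>\varphi(j/d)$. By (i) we have $2<j/d<3$, and concavity gives $\bar\nu>\varphi$ on all of $(2,3)$.

Finally, the five exceptional covariants of Theorem \ref{five} satisfy $\nu+2j/15\le19d/15$. For the other irreducible covariants, that theorem and the Cauchy--Schwarz inequality give
$$
\nu+\tfrac2{15}j\le\sqrt{122/75}\;d .
$$
By additivity the last inequality holds for all covariants. Since $\sqrt{122/75}<\frac{19}{15}+\frac1{114}$, this proves (ii).
\end{proof}

\begin{conclusion}
Every vector-valued modular form on $\Gamma_2$, with or without character, equals $\gamma(h)/\chi_5^{e}$ for a covariant $h$ and an integer $e$. If $h$ has degree $d>0$ and order $j$, then $e\le d\,\varphi(j/d)$ for $j\le2d$ and for $j\ge3d$, and the factor $\varphi(j/d)$ is best possible. For $2d<j<3d$ we have $e<d\,\varphi(j/d)+d/114$, while $e>d\,\varphi(j/d)$ occurs for every rational ratio $j/d$ in that range.
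\end{conclusion}

One might expect that on most of $(2,3)$ the graph of $\bar\nu$ follows the ellipse of Theorem \ref{five}. This is not so.

\begin{proposition}\label{ellipse}
For $2<t<2.87$ we have $t^2+20\,\bar\nu(t)^2\le24$, and the inequality is strict if $t$ is irrational.
\end{proposition}

\begin{proof}
The class $P=(30s^2-1,1,s)$ has $Q(P)=0$, and its ratio $j/d$ is
$(60s^2-2)/(30s^2-10s+1)$. We can choose $s>s_*$ such that this ratio is $t$. By \eqref{bil}, the linear form $Q(P,\cdot)$ is positive on $P_1,\dots,P_5$, and it is positive on $\delta$. By Theorem \ref{five} all other prime divisors lie in the cone $\{Q\ge0,\ j+2k\ge0\}$. As $Q$ has signature $(1,2)$, the form $Q(P,\cdot)$ is non-negative on this cone and vanishes only on the ray of $P$. This proves the inequality. It also shows that in case of equality $P$ spans an extremal ray of the closure of the effective cone.

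Assume that equality holds and that $t$ is irrational. An extremal ray is a limit of rays of prime divisors. So there are irreducible forms whose classes, divided by their $k$, tend to $P$. Here $k\to\infty$, because the ray is irrational. Choose $n$ with $n\le6s\le n+1$ and take $n_0=n+2$. In the limit, Lemma \ref{triple} gives $N\tilde P^2\tilde P'\ge0$ for every good $P'$.

There are forms with $6\mu/k=n$ and with $6\mu/k=n+1$: multiply a power of a form from Lemma \ref{basic}(ii) by a power of the Eisenstein series of weight $4$. Between these two slopes all the coefficients $\alpha_i$ are linear in the class. Taking a positive combination, we see from Lemma \ref{good} that $P'=P+cN$ is good for some real $c$. But then $N\tilde P^2\tilde P'=\Theta(6s)<0$ by Lemmas \ref{blowup} and \ref{Theta}, a contradiction.
\end{proof}

\section{Examples}

\begin{example}
For the five exceptional forms we have $\sigma=0$, and $6\mu/k$ takes the values $\frac65,2,3,4,\frac{24}5$. At these points $\Theta$ equals $\frac1{50},\frac1{18},\frac18,\frac1{18},\frac1{50}$, which is $1/(2k^2)$ each time. So Corollary \ref{cubic} is an equality for all five forms.
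\end{example}

\begin{example}
By \eqref{trans} and \eqref{flow}, the bracket
$$
F=39\,\chi_{36,3}\,\partial\chi_{90,5}-95\,\chi_{90,5}\,\partial\chi_{36,3}
$$
is a modular form of weight $(128,8)$ with $m\ge3$. By Lemma \ref{noninv} it is divisible neither by $\chi_{36,3}$ nor by $\chi_{90,5}$. Suppose that it were divisible by the $i$th exceptional form, with $i\le3$. Then $R_4-P_i$ would be the class of an effective divisor not containing that of $\chi_{90,5}$. This is impossible, since $Q(R_4-P_i,P_5)=-Q(P_i,P_5)<0$. Now $k(j+k)=1088<121\cdot3^2$, so the constant $120$ in Theorem \ref{five} cannot be replaced by $121$.
\end{example}

\begin{example}
The vectors $(d,j/2,\nu)$ of the covariants $f$, $u_3$, $u_5$ are $(1,3,0)$, $(3,6,2)$, $(5,10,3)$. Those of $u_3$, $C_{11,36}$, $w_5/f^5$ are $(3,6,2)$, $(11,18,9)$, $(15,25,12)$. Here the lower bounds of Section \ref{construction} for $\nu$ are exact by Theorem \ref{optimal}. Both triples are bases of $\ZZ^3$.

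Fix a rational $t$ in $(4,6)$ or in $(36/11,4)$, and let $d$ be large with $td$ an even integer. In the corresponding basis the vector $(d,td/2,\lfloor d\varphi(t)\rfloor)$ has a bounded non-negative third coordinate, and its first two coordinates are positive. So it belongs to a monomial in the three covariants. The largest order of vanishing for a covariant of degree $d$ and order $td$ is therefore exactly $\lfloor d\varphi(t)\rfloor$.
\end{example}

\end{document}
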